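\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

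\begin{document}

\title{Small points and successive minima\\ over higher-dimensional function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

In this paper, we determine when the essential minimum of a flat polarized family equals its height, over a base of any dimension and in any characteristic. Over a curve, this happens exactly when no subvariety has smaller height. We prove that over a higher-dimensional base there is exactly one more obstruction, an intersection number of Bogomolov type. It accounts for the counterexample of Guo--Yuan \cite{GY25} to Zhang's theorem of successive minima. We also find the inequality which replaces Zhang's for linear varieties: in transcendence degree $d$, the height controls the $\ell^d$-norm of the minima, and no smaller exponent works.

\subsection{Small points}

Fix an algebraically closed field $k$. All varieties are integral. Let $B$ be a normal projective variety of dimension $d\geq1$ over $k$, with function field $K$, and let $\CM$ be an ample line bundle on $B$.

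A \emph{polarized family} over $B$ consists of a morphism $\pi:\CX\to B$ of projective varieties, whose generic fiber $X$ is geometrically integral of dimension $n\geq1$, and a $\pi$-ample $\QQ$-line bundle $\CL$ on $\CX$. We write line bundles additively and usually omit pull-backs. The \emph{height} of a closed subvariety $Y\subseteq X$ of dimension $j$, with closure $\CY$ in $\CX$, is
\[
h(Y)=\frac{\CL^{j+1}\cdot\CM^{d-1}\cdot\CY}{(j+1)\deg_\CL(Y)}.
\]
The case $j=0$ gives a function on $X(\ol K)$. Its \emph{successive minima} are
\[
e_i=\sup_Z\ \inf_{x\in (X\setminus Z)(\ol K)}h(x),\qquad i=1,\dots,n+1,
\]
where $Z$ runs through the closed subsets of $X$ of codimension at least $i$. Thus $e_1$ is the essential minimum and $e_{n+1}$ is the absolute minimum.

For $d=1$, the geometric form of Zhang's theorem \cite{Zha92,Zha95} reads
\begin{equation}\label{zhang}
e_1\ \geq\ h(X)\ \geq\ \frac{e_1+\dots+e_{n+1}}{n+1}.
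\end{equation}
Both inequalities were stated for all $d$ in \cite[\S4]{Gub07}. The first one is true. Guo--Yuan \cite{GY25} disproved the second one with the family $C\times J\to J$, where $C$ is a curve with Jacobian $J$. Hultberg \cite{Hul26} recovers Zhang's inequalities by allowing points over extensions of $K$ as a globally valued field. Here we only consider algebraic points.

The equality $e_1=h(X)$ is of particular interest. Equidistribution theorems such as those of \cite{Gub08,YZ26,BC26,GSYY26} start from a generic sequence of points whose heights tend to $h(X)$, and no such sequence exists if $e_1>h(X)$.

Call the family \emph{semistable} (resp. \emph{stable}) if $h(Y)\geq h(X)$ (resp. $h(Y)>h(X)$) for every closed subvariety $Y\subsetneq X$. For $d=1$, semistability is equivalent to $e_1=h(X)$; see Lemma \ref{basic}. The family of Guo--Yuan is stable, and yet it has $e_1>h(X)$.

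To describe the missing condition, assume that $\pi$ is flat and $d\geq2$. The Deligne pairing $\langle\CL\rangle$ of $n+1$ copies of $\CL$ is a $\QQ$-line bundle on $B$ which represents $\pi_*(\CL^{n+1})$ and commutes with base change (cf. \cite[\S4]{YZ26}). Put
\[
\CN=\frac{\langle\CL\rangle}{(n+1)\deg_\CL(X)},\qquad \CL_0=\CL-\pi^*\CN .
\]
The \emph{discriminant} of the family is the number
\[
\Delta=-\CL_0^{n+2}\cdot\CM^{d-2}
=\binom{n+2}{2}\deg_\CL(X)\,\CN^2\cdot\CM^{d-2}-\CL^{n+2}\cdot\CM^{d-2}.
\]
Our main result is the following criterion.

\begin{theorem}[Theorem \ref{criterion}]\label{main1}
For a flat polarized family over a base of dimension $d\geq2$, the following are equivalent:
\begin{enumerate}[(1)]
\item $e_1=h(X)$;
\item $\CL_0$ is nef on $\CX$;
\item the family is semistable and $\Delta=0$.
\end{enumerate}
Moreover, $\Delta\geq0$ whenever the family is semistable.
\end{theorem}

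\begin{corollary}\label{cor}
A semistable flat polarized family with $d\geq2$ satisfies the second inequality of \eqref{zhang} if and only if $\Delta=0$. If it is stable and $\Delta\neq0$, then $e_{n+1}>h(X)$.
\end{corollary}

Condition (2) does not involve $\CM$, and it is preserved by base change. So small points for one ample $\CM$ give small points for every ample $\CM$, and they control the family over every curve in $B$.

The criterion is easy to test. In \S\ref{examples} we show that the second inequality of \eqref{zhang} fails for the generic translate of every subvariety of a complex abelian variety, unless the subvariety is a coset. The example of \cite{GY25} is the case of a curve in its Jacobian. We also show that $e_1>h(X)$ for every flat family of hypersurfaces in a projective space whose equations depend on at least two parameters.

Flatness cannot be omitted from the theorem, since heights ignore the fibers over a subset of codimension two. However, every family becomes flat over a blow-up of $B$, and the theorem applies to any ample line bundle on the normalized blow-up.

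Let us compare Theorem \ref{main1} with earlier work. If $\CX$ is a projective bundle, then $\Delta$ is a positive multiple of Bogomolov's discriminant, and the equivalence of (2) and (3) corresponds to the known characterization of numerically flat bundles; see \cite{Sim92,FL22}. For such bundles, Koley--Parameswaran \cite{KP22} and Langer \cite{Lan22} constructed subbundles of almost maximal slope on finite covers. Langer observed that their existence does not imply $\Delta=0$. Our theorem gives the converse for line subbundles which are Zariski dense.

For general families, semistability is the algebraic version of a notion of Feng--Liu--Wan \cite{FLW17}. Its relation to slopes of direct images is due to Chen--Moriwaki \cite{CM22}; see also \cite{Fin24}. Inequalities of Bogomolov type were proved by Wan \cite{Wan18} in the presence of a geodesic-Einstein metric. Zhang \cite[\S1.2]{Zha26} defines the adelic versions of $\CL_0$ and $\Delta$, and proves a discriminant inequality when $\CL_0$ is nef over a generic complete intersection curve. The new assertions here are the implications (1)$\Rightarrow$(3)$\Rightarrow$(2).

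The idea of the proof is as follows. Take $\CL=\CL_0$ and assume (1). We first show that the small points remain small for polarizations on covers of $B$. Using a point to define a polarization, we get a lower bound for the self-intersection of $\CL$ on the closure of that point. Next, evaluation at small points embeds $\pi_*(m\CL)$ into a sum of line bundles over a cover. A regularity estimate and Bogomolov's inequality compare the second Chern characters of the two bundles, and this gives $\Delta\leq0$. To pass from (3) to (2), we apply Bogomolov's inequality again, to blow-ups of vertical subvarieties.

\subsection{Successive minima}

Our second result measures the failure of \eqref{zhang}. Let $X\subseteq\PP^N_K$ be a linear subvariety of dimension $r-1\geq1$. Take $\CX$ to be its closure in $\PP^N_B$, which need not be flat, and take $\CL=\CO(1)$. Then $h$ is the Weil height on points, and $H=r\,h(X)$ is the height of the Pl\"ucker point of $X$. We always have $0\leq e_i\leq H$.

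For $d=1$, Zhang's theorem gives $e_1+\dots+e_r\leq H$. In particular $e_r\leq H/r$, which is the absolute Siegel lemma (cf. \cite{RT96}). In higher dimensions we have the following.

\begin{theorem}[Theorem \ref{linear}]\label{main2}
Assume that $d\geq2$.
\begin{enumerate}[(1)]
\item There is a constant $c\geq0$, depending only on $(B,\CM)$, such that for every linear variety $X$ and every real $\tau\geq0$, the numbers $e_i'=\max\{e_i-c,0\}$ satisfy
\[
\Big(\tau^d+\sum_{i=1}^r\min\{e_i',\tau\}^d\Big)^{1/d}\leq\tau+H+c.
\]
We can take $c=0$ if $B=\PP^d$ or if $k$ has positive characteristic.
\item Let $a_1\geq\dots\geq a_r>0$ be real numbers with $a_1^d+\dots+a_r^d<1$. Then there is a hyperplane $X\subset\PP^r_K$ with $H>0$ and $e_i\geq a_iH$ for all $i$.
\end{enumerate}
\end{theorem}

By part (2), for every $(B,\CM)$ with $d\geq2$, the second inequality of \eqref{zhang} fails by an unbounded factor. So does the absolute Siegel lemma. When $c=0$, the choice $\tau=H$ in part (1) gives
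\[
(e_1^d+\dots+e_r^d)^{1/d}\leq2H,
\]
and the two parts together determine the optimal constants asymptotically. Namely, as $r\to\infty$,
\begin{equation}\label{asymptotic}
\sup_X\frac{e_1+\dots+e_r}{H}\sim r^{1-1/d},\qquad
\sup_X\frac{e_r}{H}\sim r^{-1/d},
\end{equation}
where $X$ runs through the linear varieties of dimension $r-1$ with $H>0$.

Part (1) is proved by counting sections. For part (2), we choose an equation such that the norm of any nonzero coordinate of an algebraic solution vanishes to high order at many points of $B$.

We end with the limits of these results. We do not know whether an $\ell^d$-bound independent of $n$ holds for nonlinear varieties, or whether $c$ can always be taken to be $0$ in characteristic zero. We do not treat line bundles which are only $\pi$-nef, or the arithmetic heights of Moriwaki \cite{Mor00}.

\section{The small points}

All statements are homogeneous in $\CL$ and $\CM$, so we assume from now on that $\CL$ is a line bundle and $\CM$ is very ample. We write $E(t)=E\otimes\CM^{\otimes t}$ for a coherent sheaf $E$, and
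\[
E_m=\pi_*(m\CL),\qquad r_m=\rk(E_m).
\]
The letter $\epsilon$ denotes a small positive rational number.

\subsection{Preliminary results}

A \emph{polarization} of $B$ is a product $\gamma$ of $d-1$ nef line bundles. Replacing $\CM^{d-1}$ by $\gamma$ defines $h^\gamma$ and $e_i^\gamma$.

An \emph{alteration} is a surjective and generically finite morphism $f:S\to B$ from a smooth projective variety. The base change $\CX_S$ is the closure of the generic fiber in $\CX\times_BS$. It is the whole fiber product if $\pi$ is flat. Base change multiplies all heights and all minima by $\deg f$. By de Jong's theorem \cite{dJ96}, finitely many points $x_i\in X(\ol K)$ are given by $B$-morphisms $s_i:S\to\CX$ from a single alteration, and then
\[
s_i^*\CL\cdot\gamma=\deg(f)\,h^\gamma(x_i).
\]

We use two formulas from intersection theory. First, if $B$ is smooth, the Riemann--Roch theorem \cite[Thm. 18.3]{Ful98} gives
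\begin{equation}\label{RR}
\ch_i(E_m)=\frac{m^{n+i}}{(n+i)!}\,\pi_*(\CL^{n+i})+O(m^{n+i-1}).
\end{equation}
If $\pi$ is flat, then $E_m$ is locally free and commutes with base change for large $m$. In that case \eqref{RR} holds after intersection with line bundles on any $B$, as one sees on an alteration.

Second, let $\CY\subset\CX$ be a closed subvariety of codimension $\kappa\geq1$, and let $\nu>0$ be the multiplicity of $\CX$ along $\CY$. Let $\mathcal E$ be the exceptional divisor of the blow-up of $\CY$. Then $\CL_\epsilon=\CL-\epsilon\mathcal E$ is relatively ample over $B$. The push-forward of $(-\mathcal E)^i$ to $\CX$ is $0$ for $0<i<\kappa$, and is $-\nu[\CY]$ for $i=\kappa$; see \cite[\S4.3]{Ful98}. Hence, for $j\geq\kappa$ and any product $\alpha$ of $n+d-j$ line bundles on $\CX$,
\begin{equation}\label{blowup}
\CL_\epsilon^j\cdot\alpha=\CL^j\cdot\alpha-\binom{j}{\kappa}\nu\,\epsilon^\kappa\,\CL^{j-\kappa}\cdot\alpha\cdot\CY+O(\epsilon^{\kappa+1}).
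\end{equation}

The next lemma is standard. For its first two parts, compare \cite[Lem. 4.1]{Gub07} and \cite[Cor. 5.2]{Mor00}. The third part is a form of the variational argument of \cite{SUZ97}.

\begin{lemma}\label{basic}
The following hold for every polarized family and every polarization $\gamma$.
\begin{enumerate}[(1)]
\item $e_1^\gamma\geq h^\gamma(X)$.
\item If $\CL$ is nef, then $e_1\leq(n+1)h(X)$.
\item If $e_1^\gamma\leq0$ and $h^\gamma(X)=0$, then $h^\gamma(Y)\geq0$ for every closed subvariety $Y\subsetneq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $B$ is smooth. If $\lambda>e_1^\gamma$, the points of height at most $\lambda$ are Zariski dense. As $X$ is geometrically integral, we can choose $r_m$ of them such that the evaluation map
\begin{equation}\label{eval}
f^*E_m\lra\bigoplus_{i=1}^{r_m}s_i^*(m\CL)
\end{equation}
is an isomorphism at the generic point of $S$. The sheaf $E_m$ is locally free in codimension one, and divisors contracted by $f$ have degree zero for $\gamma$. Taking determinants, we get $c_1(E_m)\cdot\gamma\leq mr_m\lambda$. Now let $m\to\infty$ and use \eqref{RR}.

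(2) The $\QQ$-line bundle $\CL+\epsilon\CM$ is ample. Intersect $n$ general members of a very ample multiple of it. This gives an effective $d$-cycle whose generic fiber avoids a prescribed proper closed subset of $X$. Since $\CL$ is nef, some point of this generic fiber has height at most
\[
\frac{\CL\cdot(\CL+\epsilon\CM)^n\cdot\CM^{d-1}}{\deg_\CL(X)}=(n+1)h(X)+n\epsilon\,\CM^d.
\]

(3) Blow up the closure of $Y$. On points outside $Y$, the height for $\CL_\epsilon$ is at most the height for $\CL$. So (1) gives $\CL_\epsilon^{n+1}\cdot\gamma\leq0$. Apply \eqref{blowup} with $j=n+1$, and let $\epsilon\to0$.
\end{proof}

We also need slopes. Let $S$ be a smooth projective variety of dimension $d\geq2$ on which $\CM$ is nef and big. For a coherent sheaf $E$, put $\deg E=c_1(E)\cdot\CM^{d-1}$. In characteristic zero, let $\mu^+(E)$ and $\mu^-(E)$ be the largest and the smallest Harder--Narasimhan slopes of $E$ modulo torsion. In characteristic $p$, take these slopes for the $l$-th Frobenius pull-back, divide by $p^l$, and let $l\to\infty$. Put $\mu^-(E)=+\infty$ if $E$ is torsion. We use the following known facts.
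\begin{enumerate}[(S1)]
\item Pull-back by an alteration $f$ multiplies $\mu^\pm$ by $\deg f$.
\item If $E'\to E\to E''\to0$ is exact, then $\mu^-(E)\geq\min\{\mu^-(E'),\mu^-(E'')\}$. Passing to a subsheaf does not increase $\mu^+$.
\item A nonzero torsion-free sheaf $E$ has a nonzero subsheaf $G$ with $\mu^-(G)=\mu^+(E)$, after a suitable Frobenius pull-back in characteristic $p$.
\item $\mu^-(E\otimes E')\geq\mu^-(E)+\mu^-(E')$.
\item If $E$ is torsion-free and $a\leq\mu^-(E)\leq\mu^+(E)\leq b$, then
\[
2(\CM^d)\,\ch_2(E)\cdot\CM^{d-2}\leq(a+b)\deg E-ab\,\rk(E).
\]
\end{enumerate}
Here (S1) follows from Galois descent of the Harder--Narasimhan filtration, and (S2) from the definitions. Fact (S3) is \cite[Thm. 2.7]{Lan04}. With (S3), the tensor product theorem for strongly semistable sheaves \cite[\S6]{Lan04} gives (S4). Finally, (S5) follows from the Hodge index theorem and Langer's form of Bogomolov's inequality \cite[Thm. 5.1]{Lan04}. For a sheaf of rank $r$ and slope $\mu$, the latter states that
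\[
(\CM^d)\,(c_1^2-2r\,\ch_2)\cdot\CM^{d-2}+r^2(\mu^+-\mu)(\mu-\mu^-)\geq0 .
\]

A flat polarized family is called \emph{normalized} if the push-forward of $\CL^{n+1}$ to the base is zero with $\QQ$-coefficients, after base change to any normal projective variety. Then $h^\gamma(X)=0$ for every polarization of every alteration. The family $(\CX,\CL_0)$ is normalized, and its heights are $h(Y)-h(X)$. So it suffices to prove Theorem \ref{main1} for normalized families.

\subsection{From small points to the discriminant}

In this subsection and the next one, the family is flat and normalized, and $d\geq2$. Fix a positive integer $c$ such that $\CA=\CL+c\CM$ is ample on $\CX$.

\begin{proposition}\label{square}
Assume that $e_1=0$. Let $x\in X(\ol K)$ be given by $s:S\to\CX$, where $f:S\to B$ is an alteration. Then
\[
(s^*\CL)^2\cdot\CM^{d-2}\geq-c\deg(f)\,h(x).
\]
\end{proposition}

\begin{proof}
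Let $\CH$ be a very ample divisor on $S$, and put $\gamma=\CH\cdot\CM^{d-2}$. We claim that the family $\CX_S$ has $e_1^\gamma\leq0$.

Let $\sigma:S\to S_0$ be the birational part of the Stein factorization of $f$. As $\CM$ is ample on $S_0$, the ideal sheaf $I=\sigma_*\CO_S(-\CH)$ has a globally generated twist $I(a)$ with $a>0$. Write $I\CO_S=\mathfrak b\cdot\CO_S(-\CH)$. The ideal $\mathfrak b$ is trivial where $\sigma$ is an isomorphism. To prove the claim, we may pull everything back to a further alteration, and thus assume that $\mathfrak b=\CO_S(-F)$ is invertible. Then
\[
a\CM=\CH+\CH'+F,
\]
where $\CH'$ is globally generated, and $F$ is an effective divisor whose image in $B$ has codimension at least two. Put $\gamma'=\CH'\cdot\CM^{d-2}$.

On any alteration of $S$, the class $F\cdot\CM^{d-2}$ is represented by an effective $1$-cycle with finite image in $B$. As $\CL$ is $\pi$-ample, we obtain
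\[
h^\gamma(y)+h^{\gamma'}(y)\leq a\deg(f)\,h(y)\qquad\text{for all }y\in X(\ol K).
\]
Since $h^{\gamma'}(X)=0$, Lemma \ref{basic}(1) gives $h^{\gamma'}>-\epsilon$ on a dense open set. The points with $h\leq\epsilon$ are dense. Therefore the points with $h^\gamma\leq(a\deg f+1)\epsilon$ are dense, and the claim follows.

Return to the original $S$, and apply Lemma \ref{basic}(3) to the point $x$. It gives
\[
s^*\CL\cdot\CH\cdot\CM^{d-2}\geq0.
\]
By continuity this holds for every nef $\CH$. Take $\CH=s^*\CA=s^*\CL+c\CM$.
\end{proof}

The second ingredient is a bound for the regularity of the dual of $E_m$. It does not require small points.

\begin{lemma}\label{regularity}
There is an integer $C\geq1$ such that $H^i(B,E_m^\vee(t))=0$ for all $i>0$, all large $m$, and all $t\geq Cm$.
\end{lemma}

\begin{proof}
We first prove a statement of uniform partial ampleness (compare \cite{Tot13}). Let $\CF$ be a coherent sheaf on $\CX$ whose support has fibers of dimension at most $q$ over $B$. We claim that there is a constant $C$ such that
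\begin{equation}\label{qample}
H^i(\CX,\CF\otimes\CA^{-m}(t))=0\qquad\text{for } i>q,\ m\geq0,\ t\geq C(m+1).
\end{equation}
If $q=0$, then $\CM$ is ample on the support of $\CF$, and this follows from Fujita's vanishing theorem.

Let $q\geq1$, and choose $a$ such that $a\CA$ is $d+1$ times a very ample line bundle. Vanishing on a positive-dimensional subvariety imposes more than $d$ linear conditions on the sections of $a\CA$. As $\dim B=d$, a general section does not vanish identically on any $q$-dimensional component of any fiber of the support of $\CF$. It is also a nonzerodivisor on $\CF$. So we have an exact sequence
\[
0\lra\CF\otimes\CA^{-a}\lra\CF\lra\CF'\lra0,
\]
where the support of $\CF'$ has fibers of dimension at most $q-1$. By induction, \eqref{qample} holds for $\CF'$ and $q-1$. Using the sequence repeatedly, we embed the group in \eqref{qample} into the corresponding group with $0\leq m<a$. These finitely many groups vanish for large $t$, by Serre vanishing on $B$ and the vanishing of $R^i\pi_*$ for $i>q$. This proves the claim.

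Now let $\omega^\bullet=\pi^!\CO_B$. Since $\pi$ is flat and projective, this is a bounded complex with coherent cohomology, and its derived restriction to a closed fiber is the dualizing complex of the fiber (cf. \cite[Duality for Schemes]{Sta}). The cohomology sheaf of the latter in degree $-j$ has support of dimension at most $j$. By Nakayama's lemma, the top nonzero cohomology of a stalk of $\omega^\bullet$ survives derived restriction. Hence the support of $\mathcal H^{-j}(\omega^\bullet)$ has fibers of dimension at most $j$.

For large $m$, Grothendieck duality gives
\[
H^i(B,E_m^\vee(t))=\mathbb H^i\big(\CX,\omega^\bullet\otimes\CA^{-m}(t+cm)\big).
\]
The right side is filtered by subquotients of the groups $H^{i+j}(\CX,\mathcal H^{-j}(\omega^\bullet)\otimes\CA^{-m}(t+cm))$. For $i>0$ and $t\geq Cm$ with $C$ large, they vanish by \eqref{qample}.
\end{proof}

\begin{proposition}\label{key}
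If $e_1=0$, then $\CL^{n+2}\cdot\CM^{d-2}\geq0$.
\end{proposition}

\begin{proof}
Fix an integer $\rho\geq1$ such that $\CO_B$ is $\rho$-regular in the sense of Castelnuovo--Mumford. Fix a large $m$, and put $t=Cm+d$. By Lemma \ref{regularity}, the vector bundle $E_m^\vee(t)$ is $0$-regular. Mumford's theorem \cite[Thm. 1.8.5]{Laz04} gives an exact sequence of vector bundles
\[
0\lra R\lra H^0(E_m^\vee(t))\otimes\CO_B\lra E_m^\vee(t)\lra0,
\]
which stays exact on global sections after every non-negative twist. The long exact sequence shows that $R$ is $\rho$-regular. So $R(\rho)$ is globally generated, with $\rho$ independent of $m$.

Choose points $x_1,\dots,x_{r_m}$ of height at most $\epsilon<1$ such that \eqref{eval} is generically an isomorphism. Put $L_i=s_i^*\CL$. Dualizing and twisting, we get an injection of vector bundles of the same rank
\[
G=\bigoplus_i(t\CM-mL_i)\lra f^*E_m^\vee(t).
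\]
Let $W$ be the inverse image of $G$ in the trivial bundle $H^0(E_m^\vee(t))\otimes\CO_S$. Then $\mu^+(W)\leq0$. On the other hand, $W$ is an extension of $G$ by $f^*R$, and the summands of $G$ have positive degree. So $\mu^-(W)\geq-\rho\,(\CM^d)$, the intersection being taken on $S$. By (S5),
\begin{equation}\label{W}
\ch_2(W)\cdot\CM^{d-2}\leq-\frac{\rho}{2}\deg W.
\end{equation}

In positive degrees, $\ch(W)$ agrees with $\ch(G)-\ch(f^*E_m^\vee(t))$. Thus
\[
c_1(W)=f^*c_1(E_m)-m\sum_iL_i,\qquad
\ch_2(W)=t\CM\cdot c_1(W)+\frac{m^2}{2}\sum_iL_i^2-f^*\ch_2(E_m).
\]
Substitute these into \eqref{W} and divide by $\deg f$. By Proposition \ref{square}, we get
\[
\ch_2(E_m)\cdot\CM^{d-2}\geq\Big(t+\frac\rho2\Big)\big(c_1(E_m)\cdot\CM^{d-1}-mr_m\epsilon\big)-\frac{c\,m^2r_m}{2}\,\epsilon .
\]
This is an inequality on $B$ in which the alteration no longer appears. Let $\epsilon\to0$ with $m$ fixed. Since the family is normalized, \eqref{RR} gives $c_1(E_m)\cdot\CM^{d-1}=O(m^n)$. As $t=O(m)$, we conclude that
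\[
\ch_2(E_m)\cdot\CM^{d-2}\geq-O(m^{n+1}).
\]
Divide by $m^{n+2}$ and apply \eqref{RR} again.
\end{proof}

\subsection{From the discriminant to nefness}

We start with a Nakai--Moishezon criterion for slopes. It is a geometric form of a theorem of Chen--Moriwaki \cite{CM22}, and we include a direct proof.

\begin{lemma}\label{NM}
Let $S$ be an alteration of $B$, let $p:\CZ\to S$ be a projective morphism of schemes, and let $\CH$ be a $p$-ample line bundle. Assume that every closed subvariety of the generic fiber has positive height for $\CH$. Then for every coherent sheaf $\CF$ on $\CZ$,
\[
\lim_{m\to\infty}\mu^-\big(p_*(\CF\otimes\CH^m)\big)=+\infty.
\]
\end{lemma}

\begin{proof}
Call $\CF$ \emph{good} if the conclusion holds. By (S2), extensions and quotients of good sheaves are good. So are their twists by powers of $\CH$ and by line bundles on $S$. For large $m$, the direct image commutes with a given base change. By (S1), we are therefore free to replace $S$ by an alteration.

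We use induction on the dimension $j$ of the support of $\CF$ in the generic fiber. There is nothing to prove if this support is empty. After an alteration, we may assume that its reduced irreducible components are geometrically integral. The sheaf $\CF$ has a finite filtration whose graded pieces are sheaves on closed subvarieties $\CY$ of its support, and each piece is a quotient of a sum of twists of $\CO_\CY$ as above. So we may assume that $\CF=\CO_\CY$, where $\CY$ has a geometrically integral generic fiber of dimension $j$.

Put $V_m=p_*(\CH^m|_\CY)$. By \eqref{RR}, $\deg V_a>0$ for some $a>0$. By (S3), we may assume that $V_a$ has a nonzero subsheaf $G$ with $\mu^-(G)>0$. Note that Frobenius is flat on $S$, so $\CY$ stays integral under this base change. Define $\CQ$ by the exact sequence on $\CY$
\[
p^*G\otimes\CH^{-a}\lra\CO_\CY\lra\CQ\lra0.
\]
By induction, $\CQ$ is good. For large $m$, the sequence
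\[
G\otimes V_{m-a}\lra V_m\lra p_*(\CQ\otimes\CH^m)\lra0
\]
is exact. By (S2) and (S4),
\[
\mu^-(V_m)\geq\min\big\{\mu^-(G)+\mu^-(V_{m-a}),\ \mu^-(p_*(\CQ\otimes\CH^m))\big\}.
\]
This recursion forces $\mu^-(V_m)\to+\infty$.
\end{proof}

\begin{lemma}\label{slopes}
If the family is semistable, then $\mu^\pm(E_m)=o(m)$ on any fixed alteration of $B$.
\end{lemma}

\begin{proof}
By \eqref{RR}, $\deg E_m=O(r_m)$. So it suffices to bound $\mu^-$ from below and $\mu^+$ from above.

For a positive integer $b$, apply Lemma \ref{NM} to $\CH=b\CL+\CM$ and $\CF=i\CL$ with $0\leq i<b$. We get $\liminf\mu^-(E_m)/m\geq-(\CM^d)/b$. Hence $\mu^-(E_m)=o(m)$.

Take $G\subseteq E_m$ as in (S3); a Frobenius pull-back scales the inequality below without changing it. The image of $G\otimes E_m\to E_{2m}$ has rank $r'\geq r_m$, because $X$ is geometrically integral. Estimating the degrees of this image and of the cokernel, we have
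\[
\deg E_{2m}\geq r'\big(\mu^+(E_m)+\mu^-(E_m)\big)+(r_{2m}-r')\,\mu^-(E_{2m}).
\]
Since $r_{2m}=O(r_m)$, it follows that $\mu^+(E_m)\leq o(m)$.
\end{proof}

\begin{proposition}\label{restriction}
Assume that the family is semistable. Then $\CL^{n+2}\cdot\CM^{d-2}\leq0$. If equality holds, then
\[
\CL^{j+1}\cdot\CM^{d-2}\cdot\CY\geq0
\]
for every closed subvariety $\CY\subset\CX$ of dimension $j+d-1$ such that $\pi(\CY)$ is a prime divisor.
\end{proposition}

\begin{proof}
An alteration is finite over the points of codimension one. So $\CY$ is the generically finite image of a subvariety of the same type in the base change. We may thus assume that $B$ is smooth, with $\CM$ only nef and big. The first assertion follows from (S5), Lemma \ref{slopes} and \eqref{RR}.

Assume that $\CL^{n+2}\cdot\CM^{d-2}=0$. Put $D=\pi(\CY)$, and let $I$ be the ideal sheaf of $\CY$. The codimension of $\CY$ is $\kappa=n+1-j$. For large $m$ with $\epsilon m\in\ZZ$, the direct image of $m\CL_\epsilon$ from the blow-up of $\CY$ is $E_m'=\pi_*(I^{\epsilon m}\otimes\CL^m)$. We have
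\[
E_m\otimes\CO_B(-\epsilon mD)\subseteq E_m'\subseteq E_m.
\]
By (S2) and Lemma \ref{slopes},
\[
-\epsilon m\deg D-o(m)\leq\mu^-(E_m')\leq\mu^+(E_m')\leq o(m).
\]
Apply (S5) to $E_m'$, divide by $m^{n+2}$, and let $m\to\infty$. By \eqref{RR} for the blow-up,
\[
2(\CM^d)\,\CL_\epsilon^{n+2}\cdot\CM^{d-2}\leq-(n+2)\,\epsilon\,(\deg D)\,\CL_\epsilon^{n+1}\cdot\CM^{d-1}.
\]
Now expand both sides by \eqref{blowup}. Both expansions have constant term zero. The right side is $O(\epsilon^{\kappa+1})$, and the left side is
\[
-2(\CM^d)\binom{n+2}{\kappa}\nu\,\epsilon^\kappa\,\CL^{j+1}\cdot\CM^{d-2}\cdot\CY+O(\epsilon^{\kappa+1}).
\]
Divide by $\epsilon^\kappa$ and let $\epsilon\to0$.
\end{proof}

\subsection{Proof of the criterion}

We can now prove Theorem \ref{main1}, which we restate.

\begin{theorem}[Theorem \ref{main1}]\label{criterion}
For a flat polarized family over a base of dimension $d\geq2$, the following are equivalent:
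\begin{enumerate}[(1)]
\item $e_1=h(X)$;
\item $\CL_0$ is nef on $\CX$;
\item the family is semistable and $\Delta=0$.
\end{enumerate}
Moreover, $\Delta\geq0$ whenever the family is semistable.
\end{theorem}

\begin{proof}
Replace $\CL$ by a positive multiple of $\CL_0$. The last assertion is part of Proposition \ref{restriction}. The implication (2)$\Rightarrow$(1) follows from the first two parts of Lemma \ref{basic}. If (1) holds, then the family is semistable by Lemma \ref{basic}(3), and $\Delta\leq0$ by Proposition \ref{key}. This gives (3).

We prove (3)$\Rightarrow$(2) by induction on $d$. Let $\Gamma\subset\CX$ be a curve. To show that $\CL\cdot\Gamma\geq0$, we may assume that $\pi(\Gamma)$ is a curve. For $d=2$, apply Proposition \ref{restriction} to $\CY=\Gamma$.

Let $d\geq3$. For large $a$, take a general member $D$ of $|a\CM|$ containing $\pi(\Gamma)$. By Bertini's theorem, $D$ is a prime divisor. It meets the dense open set over which the fibers of $\pi$ are geometrically integral. So the base change to the normalization of $D$ is a flat and normalized polarized family. It is semistable by Proposition \ref{restriction}, and its discriminant is
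\[
-\CL^{n+2}\cdot\CM^{d-3}\cdot\pi^*D=a\Delta=0.
\]
By induction, $\CL$ is nef on this family. Its total space contains a curve mapping onto $\Gamma$, so $\CL\cdot\Gamma\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Semistability gives $e_i\geq h(X)$ for all $i$. So the second inequality of \eqref{zhang} is equivalent to $e_1=h(X)$, and hence to $\Delta=0$.

Assume that the family is stable and $e_{n+1}=h(X)$. The Zariski closures of the sets $\{x:h(x)\leq h(X)+\epsilon\}$ are nonempty, and they stabilize as $\epsilon\to0$. Let $Y$ be an irreducible component of the resulting closed set. Its essential minimum is at most $h(X)$. Lemma \ref{basic}(1), applied to a geometric component of $Y$, gives $h(Y)\leq h(X)$; this is also clear if $Y$ is a point. By stability, $Y=X$. Then $e_1=h(X)$, and $\Delta=0$.
\end{proof}

\subsection{Examples}\label{examples}

We first extend the example of \cite{GY25}. No condition on Picard numbers is needed.

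\begin{proposition}
Let $A$ be a complex abelian variety of dimension $g$ with an ample line bundle $\theta$. Let $Z\subset A$ be a closed subvariety of dimension $n$ which is not a translate of an abelian subvariety. Consider the family $Z\times A\to A$, with $\CM=\theta$ and with $\CL$ the pull-back of $\theta$ by the addition map. Then the family is semistable, $h(X)=(1-n/g)\,\theta^g$, and $\Delta>0$. In particular, the second inequality of \eqref{zhang} fails.
\end{proposition}

\begin{proof}
Let $\omega$ be the invariant K\"ahler form in the class of $\theta$. It gives a hermitian norm on the tangent space $T$ of $A$. Let $\lambda$ be the pull-back of $\omega$ by the addition map, and write $\omega$ also for its pull-back from the base. For an $n$-dimensional subspace $U\subset T$ with orthogonal projection $P$, we have
\[
|u+y|^2=|u+Py|^2+|y-Py|^2,\qquad(u,y)\in U\oplus T.
\]
Accordingly, $\lambda=\alpha_U+\beta_U$ on $U\oplus T$. The form $\alpha_U$ is semipositive of rank $n$. The form $\beta_U$ comes from the base, and $\beta_U\wedge\omega^{g-1}=(1-n/g)\,\omega^g$. Hence
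\[
\lambda^{j+1}\wedge\omega^{g-1}=\alpha_U^{j+1}\wedge\omega^{g-1}+(j+1)\Big(1-\frac ng\Big)\lambda^j\wedge\omega^g.
\]
At a general point of a subvariety $\CY\subseteq Z\times A$, the tangent space lies in $U\oplus T$ for some $U$. Integrating over $\CY$, we get $h(Y)\geq(1-n/g)\,\theta^g$. Equality holds for $Y=X$, since $\alpha_U^{n+1}=0$.

For a smooth point $z$ of $Z$, put $\beta_z=\beta_{T_zZ}$. Let $\ol\beta$ be the mean of $\beta_z$ for the measure $\omega^n|_Z$. Integration of $\lambda^{n+1}$ along the fibers shows that $\ol\beta$ represents $\CN$. Therefore
\[
\Delta=-\binom{n+2}{2}\int_Z\Big(\int_A(\beta_z-\ol\beta)^2\wedge\omega^{g-2}\Big)\,\omega^n.
\]
The real $(1,1)$-form $\beta_z-\ol\beta$ is primitive, so the inner integral is negative unless $\beta_z=\ol\beta$. If $\Delta=0$, then $T_zZ$ is independent of $z$, and $Z$ is a translate of an abelian subvariety.
\end{proof}

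Next, let $k$ be arbitrary. Let $\CX\subset\PP^{n+1}_B$ be defined by a geometrically irreducible form of degree $l$, whose coefficients are sections of a line bundle $\CH$ on $B$ without common zeros. This family is flat. For $\CL=\CO(1)$, we have $\pi_*(\CL^{n+1})=\CH$ and $\CL^{n+2}=0$, so
\[
\Delta=\frac{n+2}{2(n+1)l}\,\CH^2\cdot\CM^{d-2}.
\]
Hence $e_1>h(X)$ as soon as the coefficients map $B$ onto a variety of dimension at least two.

Finally, we show that flatness is needed in Theorem \ref{main1}. Let $\CX\to B=\PP^2$ be the blow-up of a closed point of $\PP^2\times\PP^1$, with exceptional divisor $\mathcal E$. The line bundle $\CL=\CO_{\PP^1}(2)-\mathcal E$ is $\pi$-ample. It defines the same heights as $\CO_{\PP^1}(2)$, so $e_1=h(X)=0$. We have $\pi_*(\CL^2)=0$, but $\CL^3=-1$.

\section{The successive minima}

In this section we prove Theorem \ref{main2}. Let $d\geq2$, and put $\delta=\CM^d$. Let $X\subseteq\PP^N_K$ be the variety of lines in a subspace $V\subseteq K^{N+1}$ of dimension $r$. Lemma \ref{basic}(2) gives $e_1\leq H$.

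The sheaf $\CV=V\cap\CO_B^{N+1}$ is reflexive, and it is a subbundle of $\CO_B^{N+1}$ outside a subset of codimension two. Restricting to a general complete intersection curve, we see that $H=-\deg\CV$.

For $1\leq i\leq r$, let $t_i\geq0$ be the least integer $t$ such that $H^0(\CV(t))$ generates a subsheaf of rank at least $r+1-i$. A nonzero section of $\CV(t_i)$ defines a point of height at most $\delta t_i$. As $k$ is infinite, these points are dense in a linear subvariety of $X$ of codimension less than $i$. Thus
\begin{equation}\label{eiti}
e_i\leq\delta t_i.
\end{equation}

\begin{lemma}\label{count}
Put $P(t)=h^0(\CO_B(t-1))$ and $a=\lfloor H/\delta\rfloor$. For every integer $t\geq0$,
\[
P(t)+\sum_{i=1}^rP(\min\{t_i,t\})\leq\delta\binom{t+a+d-1}{d}.
\]
\end{lemma}

\begin{proof}
Take a general linear map $k^{N+1}\to k^{r+1}$. The matrices of size $(r+1)\times r$ which are not injective have codimension two. By a dimension count, the induced map $\CV\to\CO_B^{r+1}$ is the inclusion of a subbundle in codimension one. So there is an exact sequence
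\[
0\lra\CV\lra\CO_B^{r+1}\lra\CQ,
\]
where $\CQ$ is reflexive of rank one and degree $H$.

If $b\geq-1$ is an integer, a torsion-free sheaf of rank one and degree less than $(b+1)\delta$ has at most $\delta\binom{b+d}{d}$ independent sections. This is clear on curves, and it follows in general by restriction to general hyperplane sections. Apply it to $\CQ(t-1)$. We obtain
\begin{equation}\label{lower}
h^0(\CV(t-1))\geq(r+1)P(t)-\delta\binom{t+a+d-1}{d}.
\end{equation}

For an upper bound, let $D\in|\CM|$ be integral. The kernel of the restriction map $H^0(\CV(s))\to H^0(\CO_D(s))^{N+1}$ is $H^0(\CV(s-1))$. The image spans a space of dimension at most $q(s)=\#\{i:t_i\leq s\}$ over $k(D)$, since all larger minors vanish already on $B$. So the projection to some $q(s)$ coordinates is injective on the image. Each coordinate lies in a $k$-vector space of dimension $P(s+1)-P(s)$. Summing over $0\leq s<t$, we get
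\[
h^0(\CV(t-1))\leq\sum_{i=1}^r\big(P(t)-P(\min\{t_i,t\})\big).
\]
Compare this with \eqref{lower}.
\end{proof}

For the construction of hyperplanes, we need a well-known estimate for general points.

\begin{lemma}\label{points}
Let $Z\subset\PP^d$ be a general set of $u^d$ points. On the blow-up of $Z$, with exceptional divisor $\mathcal E$, the line bundle $\CO(u+1)-\mathcal E$ is ample. A nonzero form with multiplicity at least $w$ at every point of $Z$ has degree at least $w(u-d+1)$.
\end{lemma}

\begin{proof}
If $Z$ is a reduced complete intersection of $d$ hypersurfaces of degree $u$, then the blow-up embeds into $\PP^d\times\PP^{d-1}$, and the line bundle is the restriction of $\CO(1,1)$. Ampleness is an open condition, so the first assertion follows. For a form of degree $l$ as in the second assertion,
\[
0\leq(\CO(l)-w\mathcal E)\cdot(\CO(u+1)-\mathcal E)^{d-1}=l(u+1)^{d-1}-wu^d.
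\]
It remains to note that $u^d/(u+1)^{d-1}\geq u-d+1$.
\end{proof}

\begin{theorem}[Theorem \ref{main2}]\label{linear}
Assume that $d\geq2$.
\begin{enumerate}[(1)]
\item There is a constant $c\geq0$, depending only on $(B,\CM)$, such that for every linear variety $X$ and every real $\tau\geq0$, the numbers $e_i'=\max\{e_i-c,0\}$ satisfy
\[
\Big(\tau^d+\sum_{i=1}^r\min\{e_i',\tau\}^d\Big)^{1/d}\leq\tau+H+c.
\]
We can take $c=0$ if $B=\PP^d$ or if $k$ has positive characteristic.
\item Let $a_1\geq\dots\geq a_r>0$ be real numbers with $a_1^d+\dots+a_r^d<1$. Then there is a hyperplane $X\subset\PP^r_K$ with $H>0$ and $e_i\geq a_iH$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose an integer $c_0\geq0$ with $d!\,P(t)\geq\delta(t-c_0)^d$ for all integers $t\geq c_0$. Put $t_i'=\max\{t_i-c_0,0\}$. For an integer $s\geq0$, Lemma \ref{count} with $t=s+c_0$ gives
\[
\Big(s^d+\sum_i\min\{t_i',s\}^d\Big)^{1/d}\leq s+a+c_0+d.
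\]
Between two consecutive integers, the left side is the norm of an affine function of $s$, and so it is convex. Hence the inequality holds for all real $s\geq0$. By \eqref{eiti}, we get the assertion with $c=\delta(c_0+d)$.

If $B=\PP^d$, we may take $\CM=\CO(1)$. Then $P(t)=\binom{t+d-1}{d}$, and the right side in Lemma \ref{count} is $P(t+H)$. Since $P(t)/t^d$ is decreasing for $t>0$, the lemma gives
\[
t^d+\sum_i\min\{t_i,t\}^d\leq(t+H)^d.
\]
As above, this yields the assertion with $c=0$.

In characteristic $p$, let $q$ be a power of $p$. Raising the coordinates to the $q$-th power is a homeomorphism from $X$ to a linear variety $X^{(q)}$. It multiplies $H$ and all $e_i$ by $q$. Apply the inequality to $X^{(q)}$ and $q\tau$, divide by $q$, and let $q\to\infty$.

(2) There is a finite morphism $B\to\PP^d$ which pulls $\CO(1)$ back to $\CM$. Base change multiplies $H$ and all $e_i$ by its degree. So we may assume that $(B,\CM)=(\PP^d,\CO(1))$.

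Take an integer $v$ so large that the integers $u_i=\lceil a_iv\rceil+d$ satisfy $\sum_iu_i^d\leq(v-1)^d$. Choose disjoint general sets $Z_1,\dots,Z_r\subset\PP^d$ with $\#Z_i=u_i^d$, and put $Z_0=\emptyset$. For each $0\leq j\leq r$, enlarge $\bigcup_{i\neq j}Z_i$ by further general points to a set of $(v-1)^d$ points, and apply the first assertion of Lemma \ref{points}. For large $w$, we obtain nonzero forms $f_0,\dots,f_r$ of degree $wv$, without common factor, such that
\begin{itemize}
\item $f_j$ has multiplicity at least $w$ at every point of $Z_i$ for $i\neq j$;
\item $f_j$ does not vanish at any point of $Z_j$.
\end{itemize}
Let $X$ be the hyperplane $f_0x_0+\dots+f_rx_r=0$. Then $H=wv$.

Let $x\in X(\ol K)$ be a point of degree $l$ with $x_i\neq0$ for some $i\geq1$. We claim that $h(x)\geq a_iH$. Consider the norm form
\[
\Phi(T_0,\dots,T_r)=N_{K(x)/K}(x_0T_0+\dots+x_rT_r).
\]
Scale it so that its coefficients are forms on $\PP^d$ without common factor. By Gauss's lemma, their degree is $l\,h(x)$. The coefficient $\phi$ of $T_i^l$ is nonzero. Taking norms in the relation $f_ix_i=-\sum_{j\neq i}f_jx_j$, we get
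\[
f_i^l\,\phi=\pm\Phi(f_0,\dots,f_{i-1},0,f_{i+1},\dots,f_r).
\]
The right side has multiplicity at least $lw$ at every point of $Z_i$, and $f_i$ does not vanish there. So $\phi$ has multiplicity at least $lw$ at these points. By Lemma \ref{points},
\[
l\,h(x)=\deg\phi\geq lw(u_i-d+1)\geq l\,a_iH.
\]
This proves the claim.

Since $a_1\geq\dots\geq a_i$, every point of height less than $a_iH$ satisfies $x_1=\dots=x_i=0$. These equations define a subset of codimension $i$ in $X$, which is empty for $i=r$. Therefore $e_i\geq a_iH$.
\end{proof}

It remains to deduce \eqref{asymptotic} when $c=0$. The lower bounds $r^{1-1/d}$ and $r^{-1/d}$ follow from part (2) with equal $a_i$. Part (1) with $\tau=e_r$ gives
\[
e_r\leq\frac{H}{(r+1)^{1/d}-1}.
\]
Now take $\tau=\epsilon H$ in part (1). At most $(1+1/\epsilon)^d$ of the minima exceed $\tau$, and each of them is at most $H$. Applying H\"older's inequality to the others, we get
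\[
e_1+\dots+e_r\leq\big((1+\epsilon)\,r^{1-1/d}+(1+1/\epsilon)^d\big)H.
\]
Let $r\to\infty$, and then let $\epsilon\to0$.

\begin{thebibliography}{GSYY26}
\small

\bibitem[BC26]{BC26} D. Biswas, Y. Cai, \emph{Equidistribution for quasi-projective varieties over function fields}, arXiv:2608.23239.

\bibitem[CM22]{CM22} H. Chen, A. Moriwaki, \emph{Hilbert--Samuel formula and positivity over adelic curves}, arXiv:2207.02033.

\bibitem[dJ96]{dJ96} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[FLW17]{FLW17} H. Feng, K. Liu, X. Wan, \emph{Geodesic-Einstein metrics and nonlinear stabilities}, arXiv:1710.10243.

\bibitem[Fin24]{Fin24} S. Finski, \emph{Lower bounds on fibered Yang--Mills functionals: generic nefness and semistability of direct images}, arXiv:2402.08598.

\bibitem[FL22]{FL22} M. Fulger, A. Langer, \emph{Positivity vs. slope semistability for bundles with vanishing discriminant}, arXiv:2112.14929.

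\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gub07]{Gub07} W. Gubler, \emph{The Bogomolov conjecture for totally degenerate abelian varieties}, Invent. Math. 169 (2007).

\bibitem[Gub08]{Gub08} W. Gubler, \emph{Equidistribution over function fields}, Manuscripta Math. 127 (2008).

\bibitem[GSYY26]{GSYY26} R. Guo, L. Shang, C. Yang, X. Yuan, \emph{Equidistribution of small points over finitely generated fields}, arXiv:2609.07716.

\bibitem[GY25]{GY25} R. Guo, X. Yuan, \emph{Nef cone and successive minima: an example}, arXiv preprint, November 2025.

\bibitem[Hul26]{Hul26} N. Hultberg, \emph{New gap principle for semiabelian varieties using globally valued fields}, arXiv:2601.04972.

\bibitem[KP22]{KP22} M. Koley, A. J. Parameswaran, \emph{Asymptotic slopes and strong semistability on surfaces}, arXiv:2201.02329.

\bibitem[Lan04]{Lan04} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

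\bibitem[Lan22]{Lan22} A. Langer, \emph{Approximation of semistable bundles on smooth algebraic varieties}, arXiv:2207.07887.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mor00]{Mor00} A. Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. 140 (2000).

\bibitem[RT96]{RT96} D. Roy, J. L. Thunder, \emph{An absolute Siegel's lemma}, J. Reine Angew. Math. 476 (1996).

\bibitem[Sim92]{Sim92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks project}.

\bibitem[SUZ97]{SUZ97} L. Szpiro, E. Ullmo, S.-W. Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. 127 (1997).

\bibitem[Tot13]{Tot13} B. Totaro, \emph{Line bundles with partially vanishing cohomology}, J. Eur. Math. Soc. 15 (2013).

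\bibitem[Wan18]{Wan18} X. Wan, \emph{Remarks on the geodesic-Einstein metrics of a relative ample line bundle}, with an appendix by X. Wang, arXiv:1808.06435.

\bibitem[YZ26]{YZ26} X. Yuan, S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, Annals of Mathematics Studies, Princeton University Press, 2026; arXiv:2105.13587.

\bibitem[Zha92]{Zha92} S.-W. Zhang, \emph{Positive line bundles on arithmetic surfaces}, Ann. of Math. 136 (1992).

\bibitem[Zha95]{Zha95} S.-W. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995).

\bibitem[Zha26]{Zha26} S.-W. Zhang, \emph{Heights and energies of nef line bundles. III. Fibrations over a polarized base}, arXiv:2611.31691.

\end{thebibliography}

\end{document}
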